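# A short proof of the 3n² lower bound for matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shpilka proved that a quadratic circuit multiplying two $n\times n$ matrices over $\mathbb F_2$ needs $3n^2-O(n^{5/3})$ product gates. We give a one-page proof of the stronger bound $3n^2-3n^{3/2}+n$. The proof projects a linear space of invertible matrices onto few coordinates and then counts ones. A block-matrix version of the argument gives $3n^2-o(n^2)$ over every field, which also implies Shpilka's bound for $\mathbb F_p$.

## 1. Results

A *quadratic circuit* for the product of two $n\times n$ matrices $X,Y$ multiplies pairs of linear forms in the $2n^2$ entries and outputs linear combinations of these products. Let $Q_F(n)$ be the least number of products in such a circuit over the field $F$. Bilinear circuits are a special case, so the tensor rank $R_F(n)$ is at least $Q_F(n)$.

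**Previous results.** Bshouty [3] proved a lower bound of $\frac52n^2-o(n^2)$ over $\mathbb F_2$. Bläser proved $\frac52n^2-3n$ over every field, first for $R_F$ [1] and then for $Q_F$ [2]. Shpilka's main theorem [10, Theorems 1 and 2] is
$$Q_{\mathbb F_2}(n)\ge 3n^2-O(n^{5/3}).$$
By a separate argument, which relies on a lemma of Bläser, he also proved [10, Theorem 4]
$$R_{\mathbb F_p}(n)\ge\Big(\frac52+\frac{3}{2(p^3-1)}\Big)n^2-O(n^{7/4}).\tag{$*$}$$
These are still the asymptotic bounds quoted for small fields in recent work [11]. I know of no earlier proof of the main theorem simpler than Shpilka's.

Landsberg [6] proved $R_{\mathbb C}(n)\ge3n^2-o(n^2)$ using the Koszul flattenings of Landsberg and Ottaviani [8]. Massarenti and Raviolo [9] refined his estimate. Both estimates, when optimized, have an error of order $n^2/\log n$, so they do not reach Shpilka's error term. Early versions of these two papers stated an error of order $n^{3/2}$, but this came from a miscalculation, as explained in [6, §1].

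**What is new.** The main contribution is the short proof, in Section 2, of the following strengthening of Shpilka's main theorem.

**Theorem 1.** For every $n\ge1$,
$$Q_{\mathbb F_2}(n)\ \ge\ 3n^2-3n^{3/2}+n.$$

Section 3 compares this proof with the original. Section 4 is not needed for Theorem 1. It shows that the same method covers $(*)$, by extending Landsberg's asymptotic bound to all fields and to quadratic circuits.

**Theorem 2.** For every field $F$ and all $n,k\ge1$,
$$Q_F(n)\ \ge\ \Big(3-\frac1k\Big)n^2-\Big(\binom{2k-1}{k}+6k\Big)n.$$

Taking $k=4$ gives $\frac{11}4n^2-59n$. This implies $(*)$, whose leading coefficient is at most $\frac{19}7<\frac{11}4$. Taking $k=\lfloor\frac14\log_2n\rfloor$ for large $n$ gives $3n^2-O(n^2/\log n)$.

All proofs are self-contained. The citations only assign credit.

## 2. Proof of Theorem 1

We use one elementary lemma, valid over every field. It appears in Chen [4], who credits it to Facchini and Barioli.

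**Lemma 3.** If a sum of $D\times D$ matrices is invertible, then the sum of some set of at most $D$ of them is invertible.

*Proof.* Call the matrices $A_i$ and write $A_T=\sum_{i\in T}A_i$. Let $S$ be a minimal set with $A_S$ invertible. Then
$$\sum_{T\subseteq S}(-1)^{|T|}\det A_T=\pm\det A_S\ne0 .$$
Here $\det A_T$ is the value of the degree-$D$ polynomial $\det(\sum_{i\in S}t_iA_i)$ at the indicator vector of $T$. If $|S|>D$, each monomial omits some variable $t_j$, and its contributions cancel in pairs $T,\ T\cup\{j\}$. The alternating sum would then be zero. ∎

**Setup.** A quadratic circuit with $m$ products gives an identity
$$XY=\sum_{i=1}^m f_i(X,Y)\,g_i(X,Y)\,C_i,$$
with linear forms $f_i,g_i$ and constant matrices $C_i$. (If the circuit also uses constant or linear terms, take the part of degree two.) Put $\gamma_i(A)=\operatorname{tr}(AC_i)$. For every $n\times n$ matrix $A$,
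$$\operatorname{tr}(AXY)=\sum_{i=1}^m\gamma_i(A)\,f_i(X,Y)\,g_i(X,Y).\tag{1}$$
Every matrix is a product, so the $C_i$ span all $n\times n$ matrices. Renumber so that $C_1,\dots,C_{n^2}$ is a basis. Then $\gamma_1,\dots,\gamma_{n^2}$ are the coordinate functions of a dual basis $B_1,\dots,B_{n^2}$:
$$A=\sum_{i=1}^{n^2}\gamma_i(A)B_i.\tag{2}$$
So far the field is arbitrary. Now let it be $\mathbb F_2$.

**Step 1: if $A$ is invertible, then $\gamma_i(A)=1$ for at least $n^2$ indices $i$.**

Otherwise the right side of (1) involves fewer than $2n^2$ linear forms, and these have a common zero $(U,V)\neq(0,0)$. Hence
$$\operatorname{tr}\big(A(X+U)(Y+V)\big)=\operatorname{tr}(AXY)\qquad\text{for all }X,Y.$$
Setting $X=0$ and varying $Y$ gives $AU=0$. Setting $Y=0$ and varying $X$ gives $VA=0$. Thus $U=V=0$, a contradiction.

**Step 2: project a space of invertible matrices.**

Let $q$ be the power of two with $\sqrt n<q\le2\sqrt n$, and note that $q\le 2^n$. The field $\mathbb F_{2^n}$ acts on itself by multiplication, so it forms a linear space of binary $n\times n$ matrices whose nonzero members are invertible. Let $W$ be a subspace with $q$ elements.

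By (2), the invertible block-diagonal matrix $\operatorname{diag}(w:w\in W\setminus\{0\})$, of order $(q-1)n$, is the sum of the matrices
$$\operatorname{diag}\big(\gamma_i(w)B_i:w\in W\setminus\{0\}\big),\qquad i=1,\dots,n^2.$$
Lemma 3 gives a set $S\subseteq\{1,\dots,n^2\}$ with $|S|\le(q-1)n$ such that
$$\pi(w):=\sum_{i\in S}\gamma_i(w)B_i$$
is invertible for every nonzero $w\in W$.

**Step 3: count the pairs $(i,w)$ with $\gamma_i(\pi(w))=1$.**

By Step 1 there are at least $(q-1)n^2$ such pairs. On the other hand, each $\gamma_i\circ\pi$ is a linear function on $W$, so it equals $1$ on at most $q/2$ points. It is identically zero for the $n^2-|S|$ indices $i\le n^2$ outside $S$. Therefore
$$(q-1)n^2\le\frac q2\,\big(m-n^2+(q-1)n\big).$$
With $x=q/\sqrt n$, this says
$$m\ge3n^2-\Big(x+\frac2x\Big)n^{3/2}+n.$$
Since $1<x\le2$, we have $x+2/x\le3$. This proves Theorem 1. ∎

## 3. Comparison with the original proof

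Several ideas come from Shpilka's paper. He regards the $\gamma_i$ as a code, obtains invertible matrices from $\mathbb F_{2^n}$, and uses the degree of a determinant to make almost $n^2$ of the $\gamma_i$ vanish. The strategy of making almost $n^2$ forms vanish also appears in Bläser [1].

Shpilka finds his matrices as a sparse nonzero point of a polynomial in many unknown matrices. The result is an unstructured set with invertible pairwise differences. We instead apply one linear projection to a fixed subspace, so the result is again a subspace. This has three consequences.

- The general Plotkin bound and its convexity proof [10, Lemma 5 and Corollary 1] are not needed. It is enough that a linear function over $\mathbb F_2$ equals $1$ at most half the time.
- The chain of lemmas producing the sparse point [10, Lemmas 1, 2, 3 and 6] is replaced by one use of Lemma 3. No Schwartz–Zippel lemma or reduction of polynomials over a finite field is needed.
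- A subspace with $q$ elements has only $q-1$ nonzero differences, whereas a general set has up to $\binom q2$. This improves the error from $n^{5/3}$ to $n^{3/2}$.

Separately, the translation argument in Step 1 replaces the computation of the space of discrete partial derivatives [10, Lemma 8].

## 4. Every field

Keep the setup (1), (2) over an arbitrary field $F$. We now let the entries of $A$ be matrices themselves.

**Proposition 4.** Fix a sign $\varepsilon=\pm1$. Let $\mathcal L$ be a linear space of $d\times d$ matrices $L$, each with $L^{\mathsf T}=\varepsilon L$ and $\operatorname{rank}L\le r$. Suppose some $n\times n$ block matrix with blocks in $\mathcal L$ is invertible. Then
$$Q_F(n)\ge\Big(1+\frac dr\Big)n^2-dn.$$

*Proof.* The polar form of a quadratic form $P$ is the bilinear form $P(u+v)-P(u)-P(v)$. Let $H_i$ be the matrix of the polar form of $f_ig_i$. This polar form is $f_i(u)g_i(v)+g_i(u)f_i(v)$, so $\operatorname{rank}H_i\le2$.

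Let $x_c$ be the $c$-th column of $X$ and $y_c^{\mathsf T}$ the $c$-th row of $Y$. Then $\operatorname{tr}(AXY)=\sum_c y_c^{\mathsf T}Ax_c$. Ordering the variables as $x_1,y_1,\dots,x_n,y_n$ and polarizing (1) gives
$$I_n\otimes\begin{pmatrix}0&A^{\mathsf T}\\A&0\end{pmatrix}=\sum_{i=1}^m\gamma_i(A)H_i.\tag{3}$$

Write the given invertible block matrix as $\sum_{j\le n^2}B_j\otimes L_j$ with $L_j\in\mathcal L$. By Lemma 3, there is a set $S$ with $|S|\le dn$ such that $Z=\sum_{j\in S}B_j\otimes L_j$ is invertible. Put $A=B_j$ in (3), tensor with $L_j$, and sum over $j\in S$. Since $\sum_{j\in S}B_j^{\mathsf T}\otimes L_j=\varepsilon Z^{\mathsf T}$, we obtain
$$I_n\otimes\begin{pmatrix}0&\varepsilon Z^{\mathsf T}\\Z&0\end{pmatrix}=\sum_{i=1}^mH_i\otimes\Big(\sum_{j\in S}\gamma_i(B_j)L_j\Big).$$
The left side has rank $2n^2d$. Each term on the right has rank at most $2r$, and the terms with $i\le n^2$, $i\notin S$ vanish. Hence $2n^2d\le2r(m-n^2+dn)$. ∎

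We apply this to the Koszul matrices of [8]. Let $E$ have basis $e_0,\dots,e_{2k-2}$. For a set $I$ of indices, let $e_I$ be the exterior product of the corresponding basis vectors in increasing order. For $v\in E$, define a matrix $L(v)$, indexed by sets $I,J$ of size $k-1$, by
$$v\wedge e_J\wedge e_I=L(v)_{I,J}\;e_0\wedge\dots\wedge e_{2k-2}.$$
It has order $d=\binom{2k-1}{k}$, depends linearly on $v$, and satisfies $L(v)^{\mathsf T}=(-1)^{k-1}L(v)$.

In bases that do not depend on $v$, the matrix $L(v)$ represents the map $\omega\mapsto v\wedge\omega$ from $\Lambda^{k-1}E$ to $\Lambda^kE$. For $v\ne0$, extending $v$ to a basis shows that its rank is $r=\binom{2k-2}{k-1}$. Thus $d/r=2-1/k$.

The next lemma is due to Landsberg and Ottaviani [8] in characteristic zero, and to Derksen and Makam [5] over every field. We prove it by a triangularity argument of the kind used in [7, Chapter 2].

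**Lemma 5.** The block matrix $\big(L(e_{i+j})\big)_{0\le i,j<k}$ is invertible.

*Proof.* The matrix is square and represents the map
$$\Phi:(\Lambda^{k-1}E)^k\to(\Lambda^kE)^k,\qquad \Phi(\omega)_h=\sum_je_{h+j}\wedge\omega_j.$$
We show that $\Phi$ is onto. For an index set $T=\{t_0<\dots<t_{k-1}\}$ and $0\le i<k$, let $[T,i]$ be the basis vector with $e_T$ in slot $i$ and zero elsewhere. Give it the key $(t_0,\dots,t_i,\infty)$, and order keys lexicographically.

Put $j=t_i-i$, so that $0\le j<k$. Apply $\Phi$ to the vector with $e_{T\setminus\{t_i\}}$ in slot $j$ and zero elsewhere. Slot $i$ contributes $\pm[T,i]$. Every other nonzero contribution is $\pm[T',h]$, where $h\ne i$ and $T'$ arises from $T$ by replacing $t_i$ with $h+j\notin T$. Each has a larger key than $[T,i]$:

- If $h>i$, then $h+j>t_i$. So the new key begins with $t_0,\dots,t_{i-1}$, followed by a number larger than $t_i$.
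- If $h<i$, then $h+j=t_i-(i-h)\ge t_h$, and the inequality is strict because $h+j\notin T$. So the new key is $(t_0,\dots,t_h,\infty)$.

By downward induction on the key, every $[T,i]$ lies in the image. ∎

**Proof of Theorem 2.** If $k$ divides $n$, place $n/k$ copies of the matrix of Lemma 5 along the diagonal. Proposition 4, with $\mathcal L=\{L(v):v\in E\}$, gives
$$Q_F(n)\ge(3-1/k)n^2-dn.$$
For general $n$, let $n'=k\lfloor n/k\rfloor$, with the convention $Q_F(0)=0$. Padding with zeros shows that $Q_F(n)\ge Q_F(n')$. Since $n^2-n'^2\le2kn$, we get
$$Q_F(n)\ge(3-1/k)n^2-(d+6k)n.\qquad∎$$
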